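# Minimally t-imperfect graphs and the complexity of t-perfection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a structure theorem for all minimally t-imperfect graphs, analogous to the theorems of Padberg on minimally imperfect graphs and of Lehman on minimally non-ideal matrices. It yields a Lovász-type characterization: a graph is t-perfect if and only if the *unweighted* odd-cycle relaxation has an integer optimum value on each of its t-minors. We construct a new infinite family of minimally t-imperfect graphs, which disproves the characterization conjectured by Bruhn and Fuchs. Finally, we prove that recognizing t-perfect graphs is coNP-complete.

## 1. Introduction

For a graph $G=(V,E)$, let $P(G)$ be the set of $p\in[0,1]^V$ satisfying
$$p_u+p_v\le 1\quad(uv\in E),\qquad p(C)\le \tfrac12(|C|-1)\quad(C\text{ an odd cycle}).$$
Following Chvátal [9], $G$ is *t-perfect* if $P(G)$ equals the stable set polytope $\mathrm{STAB}(G)$. It is *strongly t-perfect* if this system is totally dual integral. Write $\alpha(G)$ for the stability number and $\alpha^*(G)=\max\{p(V):p\in P(G)\}$.

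A *t-contraction* contracts all edges at a vertex whose neighbourhood is stable. A *t-minor* is obtained by vertex deletions and t-contractions, and these operations preserve t-perfection [11]. A t-imperfect graph is *minimally t-imperfect* if all its proper t-minors are t-perfect.

**Previous results.** Perfection has an unweighted characterization [13], minimally imperfect graphs have a rigid regular structure [14], and perfection can be tested in polynomial time [8]. To our knowledge, all three corresponding questions were open for t-perfection.

- The obstructions are known within near-bipartite [18], claw-free [4], $P_5$-free [2] and fork-free [6] graphs. Cao and Wang [5] determined the minimally t-imperfect graphs whose complements are also minimally t-imperfect.
- General minimally t-imperfect graphs are known to have no clique cutsets or harmonious cutsets [2]. The known examples are the odd wheels (including $K_4$), the even Möbius ladders, and finitely many others; see [5].
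- Bruhn and Fuchs [2] conjectured that $G$ is t-perfect if and only if every non-bipartite t-minor has fractional chromatic number $2g/(g-1)$, where $g$ is its odd girth; see also [7].
- Recognition is in coNP [15, Ch. 68]. It is polynomial in special classes, such as claw-free [3] and $P_5$-free [2] graphs.

**New results.**

**Theorem 1.** *Let $G$ be minimally t-imperfect, with $n$ vertices, odd girth $g$ and stability number $\alpha$. One of the following holds.*

**(i)** *$G$ is an odd wheel, and $\alpha^*(G)=\alpha+1/(n-1)$.*

**(ii)** *The constant vector $\frac{g-1}{2g}\mathbf 1$ is the only fractional vertex of $P(G)$, and $\mathrm{STAB}(G)=\{p\in P(G):p(V)\le\alpha\}$. There are exactly $n$ shortest odd cycles $C_1,\dots,C_n$ and exactly $n$ maximum stable sets $S_1,\dots,S_n$. Each vertex lies in $g$ of these cycles and $\alpha$ of these sets. For some integer $1\le d\le (g-1)/2$,*
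$$|C_i\cap S_j|=\tfrac{g-1}2-d\,\delta_{ij},\qquad \alpha^*(G)=\alpha+d/g .$$
*If $g=3$, then $G$ is $(\alpha,3)$-partitionable: every $G-v$ can be partitioned into $\alpha$ triangles and also into three stable sets of size $\alpha$.*

**(iii)** *For some integers $N>r\ge4$, the set $V$ is partitioned into $N$ induced paths, at least one of which has an even number of vertices. There are $N$ odd cycles such that each cycle meets exactly $r$ paths, each in a subpath, and each path is met by exactly $r$ cycles. The inequalities of these cycles and of the path edges determine a vertex $x$ of $P(G)$, and $\alpha^*(G)=x(V)=\alpha+1/r$.*

In every case $\alpha<\alpha^*(G)<\alpha+1$. Every t-imperfect graph has a minimally t-imperfect t-minor, so we obtain the following.

**Theorem 2.** *For a graph $G$ the following are equivalent:*

1. *$G$ is t-perfect;*
2. *$\alpha^*(H)=\alpha(H)$ for every t-minor $H$ of $G$;*
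3. *$\alpha^*(H)$ is an integer for every t-minor $H$ of $G$.*

Outcome (iii) does occur.

**Theorem 3.** *For every odd $n\ge15$ there is a minimally t-imperfect graph of type* (iii) *on $n$ vertices that contains $C_5$ and has a homomorphism to $C_5$. In particular, the Bruhn–Fuchs conjecture is false.*

**Theorem 4.** *Recognizing t-perfect graphs is coNP-complete. For every fixed $g$, this holds even for graphs of odd girth greater than $g$ that become bipartite after deleting two edges. On the same graphs, recognizing strong t-perfection is coNP-hard, and deciding whether $K_4$ is a t-minor is NP-complete.*

The number two is best possible, since a graph that becomes bipartite after deleting one vertex is t-perfect [10]. Unless NP = coNP, no decomposition theorem can give efficiently checkable certificates for all t-perfect graphs. Theorem 1 describes the structure of the minimal obstructions, but it does not list them explicitly.

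## 2. Notation

We identify sets with their incidence vectors. Define affine functions of $p\in\mathbb R^V$ by
$$z_v=1-2p_v,\qquad y_{uv}=1-p_u-p_v=\tfrac12(z_u+z_v),\qquad s_C=\tfrac12(|C|-1)-p(C).$$
We call $y_e$ the *slack* of the edge $e$. The slack $y(Q)$ of a walk $Q$ is the sum of the slacks of its edges. For an odd cycle $C$,
$$y(C)=z(C)=1+2s_C. \tag{1}$$
Thus, on $P(G)$, every odd closed walk has slack at least $1$. For a walk $e_1,\dots,e_k$ of odd length from $u$ to $v$,
$$1-p_u-p_v=y_{e_1}-y_{e_2}+\dots+y_{e_k}. \tag{2}$$
In particular, the slacks on an odd cycle determine $p$ on that cycle.

The polytope $P(G-v)$ is the face $p_v=0$ of $P(G)$. The polytope of a t-contraction at a non-isolated vertex $v$ corresponds to the face on which all edges at $v$ have slack zero. To see this, give the neighbours of $v$ the value of the new vertex, and give $v$ the complementary value. Odd closed walks in either graph then give odd closed walks of the same slack in the other.

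Hence $G$ is minimally t-imperfect exactly when $P(G)$ has a fractional vertex and none of these faces contains one.

## 3. Fractional vertices

In this section $G$ is minimally t-imperfect and $x$ is any fractional vertex of $P(G)$. By minimality, $x$ has no zero coordinate and $G$ is connected. So $0<x_v<1$ for all $v$.

An edge is *tight* if $y_e(x)=0$, and *loose* otherwise. An odd cycle is *tight* if $s_C(x)=0$. The *cells* are the vertex sets of the components of the spanning subgraph of tight edges. Let $N$ be the number of cells.

**Lemma 3.1.**

(a) *Every cell induces a connected bipartite graph, all of whose edges are tight.*

(b) *Every vertex is incident with a loose edge.*

(c) *If a tight cycle meets a cell, it meets it in a single subpath, called a* segment. *At least three segments of the cycle have an odd number of vertices.*

*Proof.* (a) The tight edges contain no odd cycle. So each cell has two *sides*, one possibly empty, on which $x$ equals $t$ and $1-t$. Every edge between the sides is tight. An edge within a side would close an odd cycle of slack $\pm(1-2t)<1$.

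(b) Otherwise the neighbourhood of the vertex is stable by (a), and $x$ lies on the face of a t-contraction.

(c) If the first assertion fails, the cycle has two vertices in one cell such that both arcs between them contain loose edges. One arc, together with a path in the cell, is an odd closed walk of slack less than $1$.

The number of odd segments is odd. An even segment contributes $0$ to $z(C)=1$, and an odd one contributes less than $1$. So there are at least three odd segments. ∎

Throughout, a segment or cell is called odd or even according to its number of vertices. Let $r_C\ge3$ be the number of cells met by a tight cycle $C$. This is also its number of loose edges.

Let $L$ be the affine space on which all tight edges have slack zero. It has dimension $N$, with one coordinate $t_K$ for each cell $K$, namely the value on a chosen side.

**Lemma 3.2.** *Let $C$ be a tight cycle.*

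(a) *If a loose edge $uv$ joins cells met by $C$, there is a $u$–$v$ walk $Q$ of odd length, using only tight edges and edges of $C$, such that $y_{uv}=y(Q)$ on $L$.*

(b) *$C$ misses some cell.*

*Proof.* (a) Join $u$ and $v$ to $C$ within their cells. The two arcs of $C$ give $u$–$v$ walks $Q$ and $Q'$, of odd and even length respectively. At $x$ we have $y(Q)+y(Q')=1$ and $y_{uv}+y(Q')\ge1$, so $y_{uv}\ge y(Q)$. Therefore every edge of $Q$ with a minus sign in (2) is tight, which gives the claim.

(b) Suppose $C$ meets every cell. For each loose edge $e$ of $C$, there is a 0/1 point $p^e\in L$ with slack $1$ on $e$ and $0$ on the other edges of $C$. By (a), $p^e$ is a stable set. Comparing slacks on $C$ gives $x=\sum_e y_e(x)p^e\in\mathrm{STAB}(G)$, a contradiction. ∎

Two loose edges are *parallel* if their slacks agree on $L$, that is, if they join the same sides of the same two cells. Two tight cycles are *equivalent* if their loose edges can be matched in parallel pairs. Equivalent cycles visit the same cells in the same cyclic order and have the same function $s_C$ on $L$.

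A *class* is an equivalence class of tight cycles. We use the notation $r_C$ and $s_C$ for classes too. Let $c_K$ be the number of classes meeting the cell $K$. Let $\Delta_K\subseteq\mathbb R^{V\setminus K}$ be the affine space defined by the equations of the tight edges and tight cycles that miss $K$.

The next proof adapts the de Bruijn–Erdős counting argument behind Lehman's theorem [12, 17].

**Lemma 3.3.**

(a) *There are exactly $N$ classes. Their functions $s_C$ are linearly independent on $L$, and different classes meet different sets of cells.*

(b) *Every cell is missed by some class. If $C$ misses $K$, then $r_C=c_K$.*

(c) *The restriction of $x$ to $V\setminus K$ is a convex combination of stable sets in exactly one way. The sets used, called the* atoms *of $K$, form an affine basis of $\Delta_K$. If a tight cycle $C$ misses $K$, the atoms correspond bijectively to the loose edges $e$ of $C$. The atom of $e$ has weight $y_e(x)$, slack $1$ on $e$, and slack $0$ on the rest of $C$.*

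*Proof.* Since $x$ is a vertex, there is a *basis*: a set of $N$ tight cycles whose functions are independent on $L$. For now, define $c_K$ and $\Delta_K$ using only the basis cycles. Then $\dim\Delta_K=c_K-1$.

The graph $G-K$ is t-perfect, so $x|_{V\setminus K}$ is a convex combination of stable sets. All sets with positive weight lie in $\Delta_K$. If a basis cycle $C$ misses $K$, each such set has slack $1$ on exactly one edge of $C$, and every loose edge of $C$ occurs in this way. This gives $r_C$ affinely independent points of $\Delta_K$, so $r_C\le c_K$.

Sum over the pairs $(C,K)$ such that the basis cycle $C$ misses $K$. By Lemma 3.2(b),
$$N=\sum\frac1{N-r_C}\le\sum\frac1{N-c_K}=|\{K:c_K<N\}|\le N .$$
Equality holds throughout, which proves (b) for every basis. It also shows that the slacks of the loose edges of $C$ map $\Delta_K$ bijectively onto the hyperplane of vectors with sum $1$. Stable sets map to unit vectors, and (c) follows for basis cycles.

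It remains to prove (a). Any tight cycle $C'$ can be exchanged for some basis cycle $C_0$ to give another basis. We claim that $C'$ and $C_0$ meet the same cells. If a cell $K$ is missed by another basis cycle $D$, then $c_K=r_D$ in both bases, so $C'$ meets $K$ exactly when $C_0$ does. Otherwise both must miss $K$.

Finally, any two tight cycles $C',C_0$ meeting the same cells are equivalent. Replace each loose edge of $C'$ by its walk from Lemma 3.2(a), applied to $C_0$. The result is an odd closed walk of slack $1$. Deleting any loose edge from the union of $C_0$ and the tight edges leaves a bipartite graph. So the walk uses every loose edge of $C_0$, and hence uses each exactly once. Each loose edge of $C'$ accounts for at least one of them, and $r_{C'}=r_{C_0}$. Thus the loose edges are matched in parallel pairs. ∎

**Lemma 3.4.** *Let $C,D$ be inequivalent tight cycles that both meet two distinct cells $K,K'$. Then some $K$–$K'$ arc of $C$ and some $K$–$K'$ arc of $D$ visit the same cells, along parallel loose edges. Consequently, the cells of $D$ missed by $C$ are consecutive on $D$.*

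*Proof.* Split $C$ into arcs $C_1,C_2$ and $D$ into arcs $D_1,D_2$ at vertices of $K$ and $K'$. Join their ends by tight paths in these two cells. After relabelling, $C_1$ with $D_1$, and $C_2$ with $D_2$, form two odd closed walks.

Their slacks sum to $2$, so both equal $1$. Hence they contain tight cycles $E_1,E_2$ that use all their loose edges, and $s_{E_1}+s_{E_2}=s_C+s_D$ on $L$. By independence, $E_1$ is equivalent to $C$ or to $D$. In the first case $D_1$ and $C_2$ are the required arcs. In the second, $C_1$ and $D_2$ are.

So any two common cells are joined on $D$ through common cells, which gives the last assertion. ∎

Let $\Omega$ be the bipartite graph joining each class to the cells it misses. By Lemmas 3.2(b) and 3.3(b), each component of $\Omega$ is regular of positive degree, so it has equally many classes and cells.

We use the following observation twice. If $U$ is a proper subset of a cyclically ordered set and $|U|\ge\delta$, then $U$ contains at most $|U|-\delta+1$ intervals of size $\delta$.

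**Lemma 3.5.** *If $\Omega$ is disconnected, then $G$ is an odd wheel.*

*Proof.* Suppose first that some component has degree $\delta\ge2$, and let $U$ be its set of cells. A class $D$ outside this component meets every cell of $U$. By Lemma 3.4, the $|U|$ classes in the component miss distinct intervals of $D$ of size $\delta$, all inside $U$. So $U$ is the whole set of cells of $D$. Thus $D$ is the only class outside the component, and there is just one cell $h\notin U$.

If instead all components have degree $1$, take any class $D$ and let $h$ be the cell it misses.

In both cases, number the cells of $D$ cyclically as $1,\dots,q$, where $q=N-1$. There is a fixed $k$ with $2\le k<q$ such that the other classes consist of $h$ together with each of the $q$ intervals of size $k$. By Lemma 3.4, applied with $D$, each such class passes through its interval in order. So it joins $h$ to the two ends of the interval.

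The classes of the intervals $[1,k]$ and $[2,k+1]$ share the cells $h$ and $2$. By Lemma 3.4 they have parallel edges at $h$, so $\{1,k\}\cap\{2,k+1\}\ne\emptyset$. Hence $k=2$.

The classes other than $D$ therefore have three segments, all odd. By Lemma 3.4, two consecutive ones share a pair of parallel edges, and each shares such a pair with $D$. It follows that in each cell $K$ a single side $A_K$ carries all loose edges of tight cycles. So all segments of $D$ are odd, and $q$ is odd. The equations (1) now give $z=1/q$ on $A_1,\dots,A_q$ and $z=(q-2)/q$ on $A_h$.

Suppose $u\in K\setminus A_K$. There is a loose edge $uv$, and then $z_v>-z_u$. This forces $K\ne h$ and $v\in A_h$. The edge $uv$, an $A_K$–$A_h$ edge and two tight paths form an odd closed walk of slack $(q-2)/q<1$, which is impossible.

So all cells are single vertices, and $h$ is adjacent to every vertex of an odd cycle. Thus $G$ contains an induced odd wheel, and equals it by minimality. ∎

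**For the rest of Sections 3 and 4, assume that $G$ is not an odd wheel.** Then $\Omega$ is connected. So there is a number $r=r(x)$ with $r_C=c_K=r$ for all $C$ and $K$, and $\delta:=N-r\ge2$.

**Lemma 3.6.** *Every loose edge of a tight cycle has slack $1/r$ at $x$.*

*Proof.* For a class $C$, let $u^C$ be the unique vector on the cells of $C$ with slack $0$ on tight edges and $1/r$ on the loose edges of $C$. If $C$ and $D$ miss a common cell $K$, then $u^C$ and $u^D$ are both restrictions of the average of the atoms of $K$.

Suppose the vectors $u^C$ disagree on a cell $J$. Then the $r$ classes meeting $J$ split into non-empty families $\mathcal F_1,\mathcal F_2$ such that classes from different families miss no common cell. Let $U_i$ be the set of cells missed by some class in $\mathcal F_i$. The sets $U_1,U_2$ are disjoint and do not contain $J$.

A class $D\in\mathcal F_2$ meets $J$ and all of $U_1$. The classes in $\mathcal F_1$ miss distinct intervals of $D$ of size $\delta$. Hence $|\mathcal F_1|\le|U_1|-\delta+1$, and likewise for $\mathcal F_2$. Adding gives
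$$r\le (N-1)-2\delta+2=r-\delta+1<r,$$
a contradiction.

So the vectors $u^C$ combine into a point of $L$ at which all $s_C$ vanish. This point is $x$. ∎

A class *traverses* a cell if all its members contain the whole cell. It *turns at* an end $a$ of a path cell if the segment of every member is odd and starts at $a$.

**Lemma 3.7.**

(a) *If no tight cycle has an even segment, then no edge is tight, $r=g$, and $x=\frac{g-1}{2g}\mathbf 1$.*

(b) *Otherwise $r\ge4$, every cell induces a path, and some cell is even. In an odd cell, every segment has both ends in the larger side. In an even cell, at most one class turns at each end, at least one class turns, and all other classes meeting the cell traverse it.*

*Proof.* (a) On a tight cycle, the vector with $z=1/r$ at the ends of all segments has the slacks prescribed by Lemma 3.6, so it equals $x$. Hence $z_v(x)=\pm1/r$ for all $v$. A vertex with $z_v=-1/r$ would have no loose edge. So $z\equiv1/r$, and (1) gives $r=g$.

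(b) Lemma 3.1(c) gives $r\ge4$. Let $K$ be a cell with $|K|\ge2$, sides $A,B$, and atoms $S_1,\dots,S_r$. Write $(S,t)$ for the point equal to $S$ outside $K$, to $t$ on $A$, and to $1-t$ on $B$. The $r$ functions of the classes meeting $K$ are independent on the $r$-dimensional space $\Delta_K\times\mathbb R$.

Let $v$ be a non-cut vertex of $G[K]$. Write $x|_{V-v}$ as a convex combination of stable sets of $G-v$. Each of them consists of an atom together with $A-v$ or $B-v$. Let $f^v_i$ be the fraction of the weight of $S_i$ that is combined with $A-v$. Then $x$ is the average of the points $(S_i,f_i^v)$.

For distinct non-cut vertices $v,v'$ we have $f^v\ne f^{v'}$. Indeed, if both equal $f$, then $S_i\cup A$ is stable whenever $f_i>0$, and $S_i\cup B$ is stable whenever $f_i<1$. This would give $x\in\mathrm{STAB}(G)$.

Say that a class meeting $K$ *avoids* $v$ if $v$ is not an end of the segment of some member. That member can be rerouted within $K-v$. So $s_C$ vanishes at all the points $(S_i,f_i^v)$. These points span a hyperplane of $\Delta_K\times\mathbb R$ that projects onto $\Delta_K$. Independence now has three consequences.

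- At most one class avoids $v$.
- Its function depends on $t$, so its segments in $K$ are odd.
- Its function determines $f^v$, so it avoids no other non-cut vertex.

If $K$ had three non-cut vertices, every class meeting $K$ would avoid one of them, giving $r\le3$. So $K$ has at most two non-cut vertices and is a path. A class that avoids neither end traverses $K$, and a class that avoids one end turns at the other.

This proves the assertion for odd cells, so an even segment must lie in an even cell. In an even cell some class turns, because some $s_C$ depends on $t_K$. ∎

## 4. Proof of Theorem 1

For an odd wheel with rim length $q$, the $q$ triangle inequalities and $q-2$ copies of the rim inequality give $\alpha^*\le\alpha+1/q$. The point with value $1/q$ on the hub and $(q-1)/(2q)$ on the rim attains this bound. This is outcome (i).

Now let $G$ be any other minimally t-imperfect graph. If no fractional vertex has a tight edge, Lemma 3.7 shows that there is a unique fractional vertex $x$. Otherwise, choose $x$ among the fractional vertices having a tight edge so that $r=r(x)$ is smallest.

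**Lemma 4.1.** *For every class $C$ there is a stable set $S_C\in L$ such that $d_C:=s_C(S_C)$ is a positive integer and $s_D(S_C)=0$ for every other class $D$.*

*Proof.* By Lemma 3.3(a), $x$ is a simple vertex of the face $P(G)\cap L$. Let $x'$ be the other end of the edge of this face along which only $s_C$ increases. We must show that $x'$ is integral. This is clear if $x$ is the only fractional vertex.

Otherwise, suppose $x'$ is fractional. It has a tight edge, so $r(x')\ge r$. Every cycle in a class other than $C$ is tight at $x'$ and has at most $r$ loose edges there. Hence $r(x')=r$, and by Lemma 3.6 these cycles have the same slacks at $x$ and $x'$. They meet all cells, so $x'=x$, a contradiction. ∎

Comparing the values of the functions $s_D$ shows that for every direction $w$ of $L$,
$$w=\sum_C s_C(x+w)\,\frac{S_C-x}{d_C}. \tag{3}$$

### 4.1. No tight edges

Here the classes are the shortest odd cycles. There are $n$ of them, and their incidence matrix $M$ is non-singular, with all row and column sums equal to $g$.

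For a vertex $v$, equation (3) gives $\sum_{C\ni v}(S_C-x)/d_C=-\mathbf e_v$. So $x|_{V-v}$ is a convex combination of the $g$ sets $S_C-v$ with $C\ni v$, with weights proportional to $1/d_C$. By Lemmas 3.3(c) and 3.6, these weights all equal $1/g$.

Thus these $d_C$ have a common value $d$, and the average of these $S_C$ is $x-(d/g)\mathbf e_v$. Its $v$-coordinate is non-negative, so $d\le(g-1)/2$. Summing $s_D(S_C)$ over all $D$ gives
$$d_C=\tfrac12n(g-1)-g|S_C|.$$
All the $d_C$ are therefore congruent modulo $g$, and hence equal. So all $S_C$ have the same size $\beta=x(V)-d/g$.

The part of the cone $\{s_C\ge0\text{ for all }C\}$ with $p(V)\ge\beta$ is the simplex with vertices $x$ and the $S_C$. This simplex is therefore also the part of $P(G)$ with $p(V)\ge\beta$. It follows that $\alpha^*=x(V)$, that $\alpha=\beta$, and that the $S_C$ are the only maximum stable sets. Since $x$ is the only fractional vertex, adding the inequality $p(V)\le\alpha$ gives $\mathrm{STAB}(G)$.

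Let $S$ be the matrix with rows $S_C$, and $J$ the all-ones matrix. Then $MS^{\mathsf T}=\frac{g-1}2J-dI$. The right side commutes with $M$, so it also equals $S^{\mathsf T}M$. Multiplying by $\mathbf 1$ shows that each vertex lies in $\alpha$ of the sets $S_C$. If $g=3$, then $S^{\mathsf T}M=J-I$, and row $v$ and column $v$ of this identity give the two partitions of $G-v$. This is outcome (ii).

### 4.2. Some tight edge

Now Lemma 3.7(b) applies. Let $K=u_1u_2\dots u_{2m}$ be an even cell, with sides $A\ni u_1$ and $B\ni u_{2m}$. Apply (3) to the direction $w=A-B$. Only the turning classes contribute.

There cannot be just one, since $S_C-x$ has no zero coordinate. So there are two: $R$, turning at $u_1$, and $R'$, turning at $u_{2m}$. They satisfy
$$\frac{S_{R'}-x}{d_{R'}}-\frac{S_R-x}{d_R}=A-B .$$
Comparing signs outside $K$ shows that $S_R$ and $S_{R'}$ agree there, and hence $d_R=d_{R'}$. Therefore
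$$d_R=d_{R'}=1,\qquad S_R\setminus K=S_{R'}\setminus K,\qquad S_R\cap K=B,\qquad S_{R'}\cap K=A. \tag{4}$$

Call the edges $u_{2k}u_{2k+1}$ *inner*. The vertex set of a turning segment is partitioned into its starting vertex and the inner edges it contains.

**Lemma 4.2.** *One can choose a member of each class so that, in every even cell, the two chosen turning segments are disjoint.*

*Proof.* Form a multigraph $\Lambda$ on the classes, with an edge $RR'$ for each even cell. By (4), crossing this edge changes $S_R$ on that cell only. So $\Lambda$ has no cycle.

Also by (4), no vertex of $S_R\setminus K$ has a neighbour in $K$. So at $S_R$, a member of $R$ has slack $1$ on both of its loose edges at $K$. Its total slack is $3$, and it has $r\ge4$ loose edges. Hence $R$ turns in at most two even cells, and $\Lambda$ is a disjoint union of paths.

Consider one such path $R_0,K_1,R_1,\dots,K_l,R_l$. An *obstruction* consists of indices $i\le j$ and an inner edge $e_h$ of $K_h$ for each $i\le h\le j$, such that:

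- every member of $R_{i-1}$ contains $e_i$;
- for $i\le h<j$, every member of $R_h$ contains $e_h$ or $e_{h+1}$;
- every member of $R_j$ contains $e_j$.

*Step 1: if there is no obstruction, the required choice exists.* Choose $C_h\in R_h$ successively, disjoint from $C_{h-1}$ in $K_h$ and, subject to this, with the shortest possible segment in $K_{h+1}$. Conditions referring to $K_0$ or $K_{l+1}$ are ignored.

Suppose $C_j$ cannot be chosen. For $h\le j$, let $e_h$ be the last edge of the segment of $C_{h-1}$ in $K_h$, counted from its starting vertex, if this segment has an edge. A member of $R_h$ meets $C_{h-1}$ in $K_h$ exactly when $e_h$ exists and the member contains it. In particular $e_j$ exists. Let $i$ be least such that $e_i,\dots,e_j$ all exist. Because the segments were chosen shortest, these edges form an obstruction.

*Step 2: there is no obstruction.* Take one with $j-i$ smallest. By minimality, for $i\le h<j$ the class $R_h$ has a member containing $e_h$ but not $e_{h+1}$, and a member containing $e_{h+1}$ but not $e_h$.

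Define a 0/1 vector $q$ as follows. Outside $K_i\cup\dots\cup K_j$, it agrees with $S_{R_{i-1}},\dots,S_{R_j}$, which coincide there. On $K_h$, it is $1$ at both ends of $e_h$ and has slack zero on all other edges. Thus $q$ vanishes at both ends of $K_h$, and $q(K_h)=|K_h|/2$.

Let $C$ be a tight cycle. If its class is not among $R_{i-1},\dots,R_j$, then $C$ contains or misses each of $K_i,\dots,K_j$, so $s_C(q)=s_C(S_{R_j})=0$. If $C\in R_h$ with $i-1\le h\le j$, comparison with $S_{R_h}$ gives
$$s_C(q)=1-\big|\{k\in\{h,h+1\}\cap[i,j]: e_k\in C\}\big|\le0 .$$
Every tight edge also has non-positive slack at $q$. So $x+\lambda(x-q)\in P(G)$ for small $\lambda>0$.

We claim that this ray runs along an edge of $P(G)$. Consider the constraints that hold with equality at both $x$ and $q$. They include all tight edges except $e_i,\dots,e_j$, and at least one member of every class. They also include the two members of $R_h$ described above, and subtracting their equations gives $y_{e_h}=y_{e_{h+1}}$. Adding the single equation $y_{e_i}=0$ therefore determines $x$. So these constraints define a line, as claimed.

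Let $x'=x+\lambda(x-q)$, with $\lambda>0$, be the other end of this edge. Take $C\in R_j$. Its segment in $K_j$ contains $e_j$, so $q$ equals $1$ at the last vertex of the segment. The loose edge $f$ of $C$ at that vertex has $y_f(q)\le0$. Hence
$$y_f(x')\ge(1+\lambda)/r>1/r,\qquad y_{e_j}(x')=\lambda>0 .$$
Since $C$ is tight at $x'$, we have $0<y_f(x')<1$, so $x'$ is fractional. The first edge of $K_j$ is still tight at $x'$. Lemma 3.6 gives $1/r(x')=y_f(x')>1/r$, contradicting the choice of $x$. ∎

Choose $N$ cycles as in Lemma 4.2. We claim that $r\mathbf 1$ is the sum of their vertex sets and some tight edges, with repetition allowed.

In an odd cell, each of the $r$ segments leaves two possibly empty even subpaths, and these have perfect matchings. In an even cell, $r-2$ cycles contain the whole cell and two have disjoint odd segments at opposite ends. What remains is one copy of the cell and the even subpath between these two segments. Both have perfect matchings. This proves the claim.

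Thus $x$ maximizes $p(V)$ over $P(G)$, and on $L$ we have $r\,(x(V)-p(V))=\sum_C s_C(p)$. Taking $p=S_R$ for a turning class $R$ gives $\alpha^*=x(V)=|S_R|+1/r$. Hence $|S_R|=\alpha$, and outcome (iii) holds. This proves Theorem 1. ∎

**Remark.** The main theorem of [5] says that if $G$ and its complement are both minimally t-imperfect, then $G$ is $(3,3)$-partitionable. This now follows without enumeration. Both graphs are connected, so neither is an odd wheel, and both have $\alpha\le3$. In outcome (iii), the two chosen turning cycles of an even cell are disjoint by Lemma 3.4, and each has at least five vertices, so $\alpha\ge4$. Hence both graphs are of type (ii). As $n>g$, one of them contains a triangle, and so is $(\alpha,3)$-partitionable. If $\alpha=2$, its complement is 2-regular and therefore t-perfect. So $\alpha=3$.

## 5. Proof of Theorem 3

Indices are taken modulo $5$. Fix positive integers $\ell_0,\dots,\ell_4$ with sum $\ell$. Build $G$ as follows.

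- Take vertices $w_0,\dots,w_4$ and the edges $w_iw_{i+2}$, which form a 5-cycle.
- For each $i$, add a path $Q_i$ on $2\ell_i$ new vertices, with ends $a_i,b_i$ and sides $A_i\ni a_i$ and $B_i\ni b_i$.
- Add the edges $a_iw_i$ and $b_iw_{i+1}$. Join all of $A_i$ to $w_{i-1}$ and all of $B_i$ to $w_{i+2}$.

Then $n=2\ell+5$. Sending $A_i$ to $w_{i+2}$ and $B_i$ to $w_{i-1}$ is a homomorphism onto the 5-cycle. So $G$ has odd girth $5$ and fractional chromatic number $5/2$.

Put $M_i=\{a_{i+1},b_{i-1}\}$. Both vertices of $M_i$ are adjacent to $w_i$ and $w_{i+1}$. Call the ten odd cycles $w_iQ_iw_{i+1}m$, for $m\in M_i$, *principal*.

**Lemma 5.1.** *If $p\in P(G)$ and $p(V)\le\ell+1$, then $p\in\mathrm{STAB}(G)$.*

*Proof.* Write $p_i=p_{w_i}$, and put
$$u_i=\ell_i-p(Q_i),\qquad \lambda_i=\max\big(0,\ \max_{m\in M_i}(p_i+p_{i+1}+p_m-1)\big).$$

*Step 1: there are numbers $\pi_i$ with*
$$\lambda_i\le\pi_i\le u_i,\qquad \pi_{i-1}+\pi_i\le p_i,\qquad \sum_i\pi_i\ge\sum_ip_i-1. \tag{5}$$
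The choice $\pi=\lambda$ satisfies the first two conditions. This follows from the inequalities of the edges, the principal cycles, and the 5-cycles $w_{i-1}m'w_imw_{i+1}$ with $m'\in M_{i-1}$ and $m\in M_i$.

By LP duality, the maximum of $\sum\pi_i$ under these two conditions is
$$\min_{\eta\ge0}\ \sum_i\big[\eta_ip_i+u_i(1-\eta_i-\eta_{i+1})^+-\lambda_i(\eta_i+\eta_{i+1}-1)^+\big].$$
The minimum is attained at a point determined by equations of the forms $\eta_i=0$ and $\eta_i+\eta_{i+1}=1$. Such a point is either constantly $1/2$ or the incidence vector of a set $Y\subseteq\mathbb Z_5$. In the first case the value is $\frac12\sum p_i\ge\sum p_i-1$.

In the second case, removing the middle one of three consecutive elements of $Y$ does not increase the value. Up to rotation, five sets remain. For each we need
$$\sum_{i\notin Y}p_i+\sum_{i,i+1\in Y}\lambda_i\le1+\sum_{i,i+1\notin Y}u_i .$$
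This is the sum of the inequalities in the table, where $m\in M_3$ attains $\lambda_3$ when $\lambda_3>0$.

| $Y$ | Inequalities |
|---|---|
| $\emptyset$ | $p(V)\le\ell+1$ |
| $\{4\}$ | cycles $w_0Q_0w_1a_1$ and $w_2Q_2w_3b_1$, and the inner edges of $Q_1$ |
| $\{2,4\}$ | cycle $w_0Q_0w_1w_3$ |
| $\{3,4\}$, $\lambda_3=0$ | cycle $w_0Q_0w_1Q_1w_2$ |
| $\{3,4\}$, $\lambda_3>0$ | cycles $w_0Q_0w_1a_1$ and $w_2b_1w_3mw_4$, and the inner edges of $Q_1$ |
| $\{1,3,4\}$, $\lambda_3=0$ | edge $w_0w_2$ |
| $\{1,3,4\}$, $\lambda_3>0$ | cycle $w_0w_2w_4mw_3$ |

*Step 2: constructing a random stable set.* Let $T$ equal $\{w_i,w_{i+1}\}$ with probability $\pi_i$, equal $\{w_i\}$ with probability $p_i-\pi_{i-1}-\pi_i$, and be empty otherwise. By (5) this is a probability distribution. We extend $T$ to each $Q_i$ separately, so that every vertex $v$ is chosen with probability at least $p_v$. This suffices, since $\mathrm{STAB}(G)$ is down-closed.

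If $w_{i+2}\in T$, add $A_i$. If $w_{i-1}\in T$, add $B_i$. The remaining event has probability $\mu=1-p_{i-1}-p_{i+2}$. In it, only $a_i$ and $b_i$ can be blocked by a neighbour in $T$. This happens with probabilities $\beta_a=p_i-\pi_{i-1}$ and $\beta_b=p_{i+1}-\pi_{i+1}$ respectively, and both are blocked with probability $\pi_i$.

The remaining demands are $p'_v=(p_v-p_{i+2})^+$ on $A_i$ and $p'_v=(p_v-p_{i-1})^+$ on $B_i$. The edge inequalities and (5) give
$$p'_v+p'_{v'}\le\mu\ \ (vv'\in Q_i),\qquad p'_{a_i}\le\mu-\beta_a,\qquad p'_{b_i}\le\mu-\beta_b,\qquad p'(Q_i)\le\ell_i\mu-\pi_i .$$
The last inequality is $\pi_i\le u_i$ if all $p'_v$ are positive. If some $p'_v=0$, cover the other vertices of $Q_i$ by $\ell_i-1$ edges and one end, and use $\beta_a,\beta_b\ge\pi_i$.

We may assume $\mu>0$. Represent the remaining event by a circle of length $\mu$. Place arcs of lengths $p'_v$ one after another, in the order of $Q_i$, with a gap in $[0,\mu-p'_v-p'_{v'}]$ between consecutive arcs. Adjacent vertices then get disjoint arcs.

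Consider the displacement from the end of the arc of $a_i$ to the start of the arc of $b_i$, minus $(\ell_i-1)\mu$. It is at most $0$ when all gaps are zero, and it is $\ell_i\mu-p'(Q_i)\ge\pi_i$ when all gaps are largest. Choose the gaps so that it equals $\pi_i$. After rotation, the arc of $a_i$ ends at $0$ and the arc of $b_i$ starts at $\pi_i$.

Represent the events that $a_i$ and $b_i$ are blocked by $[0,\beta_a)$ and $[\pi_i-\beta_b,\pi_i)$. These overlap in length exactly $\pi_i$, since $\beta_a+\beta_b-\pi_i\le\mu$. They are disjoint from the arcs of $a_i$ and $b_i$ respectively. This gives the required extension. ∎

Let $x$ equal $1/4$ on the $w_i$ and $1/2$ elsewhere. Each $w_j$ has neighbours in at most one side of each $Q_i$, so every odd cycle contains at least two of the $w_j$. By (1), $x\in P(G)$.

The ten principal cycles and the $2\ell-5$ path edges give $n$ constraints, all tight at $x$. They cover every vertex exactly four times. So the corresponding functions $s_C$ and $y_e$ sum to $4(\ell+\frac54-p(V))$, and a stable set of size $\ell+1$ is tight on all but one of these constraints.

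Each constraint occurs as the exception. In both constructions below, take an unblocked side of every path other than $Q_i$.

- Take $w_i$, $w_{i+1}$, and a stable set of $\ell_i-1$ interior vertices of $Q_i$. The latter can be chosen to miss any given non-inner edge of $Q_i$.
- Take $w_{i+3}$, which has no neighbour in $Q_i$, and a stable set of size $\ell_i$ in $Q_i$. The latter can be chosen to miss any given inner edge. Choosing $B_i$ makes $w_{i-1}Q_{i-1}w_ia_i$ the exception, and choosing $A_i$ makes $w_{i+1}Q_{i+1}w_{i+2}b_i$ the exception.

Thus the $n$ functions are independent, and the part of $P(G)$ with $p(V)\ge\ell+1$ is a simplex whose vertices are $x$ and $n$ stable sets. With Lemma 5.1, this shows that $x$ is the only fractional vertex of $P(G)$.

All coordinates of $x$ are positive, and every vertex has a loose edge to some $w_j$. By Section 2, $G$ is minimally t-imperfect. It is triangle-free and $x$ is not constant, so it is of type (iii).

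Every non-bipartite t-perfect graph satisfies the Bruhn–Fuchs formula, because its stable set polytope contains $\frac{g-1}{2g}\mathbf 1$. So the formula holds for $G$ and all its non-bipartite t-minors, although $G$ is t-imperfect. ∎

## 6. Proof of Theorem 4

A fractional vertex of $P(G)$, together with constraints that determine it, certifies t-imperfection. Membership in $P(G)$ is checked by a shortest odd cycle computation. So it remains to prove hardness.

### 6.1. An auxiliary problem

An instance of *Two-Line Cover* consists of positive integers $k,m$ and a set $F$ of items. Each item $f$ has intervals $I_f\subseteq[0,k]$ and $J_f\subseteq[0,m]$ with integer ends. A *solution* is a pair of disjoint sets $F_1,F_2\subseteq F$ with $\bigcup_{f\in F_1}I_f=[0,k]$ and $\bigcup_{f\in F_2}J_f=[0,m]$.

**Lemma 6.1.** *Two-Line Cover is NP-hard, with $k$ and $m$ given in unary.*

*Proof.* Take a CNF formula. By adding clauses $\xi\vee\neg\xi$, we may assume that every literal occurs. The first line has one unit interval for each occurrence of a literal, with the occurrences of each literal forming a block. The second line has one unit interval for each variable and one for each clause.

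For each literal, create an item consisting of its block and the unit of its variable. For each occurrence, create an item consisting of its own unit and the unit of its clause.

Given a satisfying assignment, put the false literals and the occurrences of true literals in $F_2$, and all other items in $F_1$. This is a solution.

Conversely, given a solution, choose for each variable a literal in $F_2$ and declare it false. All occurrences of that literal must lie in $F_1$. Every clause has an occurrence in $F_2$, so every clause contains a true literal. ∎

### 6.2. The graph

We may assume that $g\ge3$ is odd. Given an instance, take vertices $a,b,u_0,\dots,u_k,v_0,\dots,v_m$, and two vertices $f',f''$ for each item $f$. Add the following edges:

- $u_iv_j$ for all $i$ and $j$;
- $f'u_i$ for $i\in I_f$, $f''v_j$ for $j\in J_f$, and $f'f''$;
- $ab$, $au_0$ and $bv_m$.

This graph $H$ is bipartite, with sides
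$$X=\{a\}\cup\{v_j\}\cup\{f'\},\qquad Y=\{b\}\cup\{u_i\}\cup\{f''\}.$$
Obtain $G$ by adding two *special paths* of length $g$ with new interior vertices, one from $v_0$ to $a$ and one from $u_k$ to $b$.

A cycle is odd exactly when it uses exactly one special path. So $G$ has odd girth greater than $g$, and deleting one edge from each special path makes it bipartite. Theorem 4 follows from the next two lemmas.

**Lemma 6.2.** *If the instance has a solution, then $K_4$ is a t-minor of $G$.*

*Proof.* Take an induced $u_0$–$u_k$ path using only vertices $u_i$ and $f'$ with $f\in F_1$. Take an induced $v_0$–$v_m$ path using only vertices $v_j$ and $f''$ with $f\in F_2$. Delete all vertices outside these two paths and the special paths.

Since $F_1\cap F_2=\emptyset$, all remaining item vertices have degree two. Successive t-contractions at them shrink the two paths to adjacent vertices $u$ and $v$. Further t-contractions shrink the special paths to edges. Now $a,b,u,v$ form a $K_4$. ∎

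**Lemma 6.3.** *If the instance has no solution, then $G$ is strongly t-perfect, and hence t-perfect.*

*Proof.* We first prove the following.

*Claim. If $W_1$ is a $u_0$–$u_k$ path and $W_2$ is a $v_0$–$v_m$ path in $H-\{a,b\}$, then some edge joins $W_1\cap X$ to $W_2\cap Y$.*

Suppose not. Every $v_j$ is adjacent to every $u_i$, so either $W_1$ contains no $v_j$ or $W_2$ contains no $u_i$. By symmetry assume the latter.

Then $W_2$ contains no vertex $f'$, since $f'$ has only one neighbour other than the $u_i$. So $W_2$ alternates between vertices $v_j$ and $f''$, and the intervals $J_f$ of its items cover $[0,m]$. Every $v_j$ therefore has a neighbour in $W_2\cap Y$, so $W_1$ contains no $v_j$.

By the same argument, the intervals $I_f$ of the items on $W_1$ cover $[0,k]$. No item is used by both paths, because of the edge $f'f''$. This gives a solution, a contradiction. The claim is proved.

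Orient $H$ from $X$ to $Y$. Along the special paths, from $v_0$ to $a$ and from $u_k$ to $b$, orient the edges alternately forward and backward, starting forward. For a cycle $C$, let $\iota(C)$ be the absolute difference between its numbers of forward and backward edges. We show that
$$p(C)\le\tfrac12\big(|C|-\iota(C)\big) \tag{6}$$
is always a sum of edge and odd-cycle inequalities.

A cycle using no special path has $\iota=0$, and a cycle using exactly one has $\iota=1$. A cycle using both, whose remaining paths join $a$ to $b$ and $v_0$ to $u_k$, has $\iota=0$. In these cases the assertion is immediate.

The only other possibility is that $C$ consists of both special paths, the edges $au_0$ and $bv_m$, and disjoint paths $W_1,W_2$ as in the claim. Then $\iota(C)=2$. Take an edge $st$ with $s\in W_1\cap X$ and $t\in W_2\cap Y$. The vertices of $C$ are partitioned into:

- the odd cycle formed by the first special path and the edges $au_0$ and $u_0v_0$;
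- the odd cycle formed by $sW_1u_k$, the second special path, $bv_m$, $v_mW_2t$ and $ts$;
- the interiors of $u_0W_1s$ and $v_0W_2t$.

Both interiors have an even number of vertices, since the ends of each of these paths lie on opposite sides of $H$. So they have perfect matchings, and the assertion about (6) follows.

We finish with a circulation argument of the kind used for cyclic orders by Bessy and Thomassé [1] and by Sebő [16]. Replace each edge by a forward arc of cost $0$ and a backward arc of cost $1$. Consider the system
$$p\ge0,\qquad p(C)\le\mathrm{cost}(C)\quad\text{for every directed cycle }C.$$
Cycles of length two give the edge inequalities. Every cycle of $G$, traversed in its cheaper direction, gives (6). So this system describes $P(G)$.

For an integer objective $w$, the dual problem asks for a minimum-cost circulation sending at least $w_v$ units through each vertex $v$. After splitting vertices, this is a minimum-cost flow problem with integer data. It therefore has an integer optimum, which decomposes into directed cycles.

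Replace each of these cycles by its edges and odd cycles from (6). This does not increase the cost, so it gives an integer optimal dual solution for the system defining $P(G)$. That system is therefore totally dual integral. By the Edmonds–Giles theorem [15, Ch. 5], a totally dual integral system with integer right-hand sides defines an integral polyhedron. Hence $G$ is t-perfect. ∎

The graphs in this reduction are triangle-free, so adding clique inequalities to $P(G)$ changes nothing. Recognizing h-perfect graphs is therefore coNP-hard as well.
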